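# Recovery of Pair Interactions from the Elastic Scattering Amplitude in the Three-Body Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse problem for elastic scattering of a particle by a bound pair in $\mathbb R^3$ is studied for bounded, compactly supported potentials of any size. If the bound particles have different masses, the elastic amplitude on an arbitrarily short energy interval is shown to determine the interaction of the projectile with each of them, up to the choice of origin in the pair. The interval may lie below the break-up threshold. Neither the binding potential nor a possible three-body force has to be known. For equal masses, uniqueness holds if the bound particles are identical or the forces are central. In the absence of a three-body force, the binding potential is determined as well, under an explicit non-degeneracy condition. For generic central forces, uniqueness is proved from a single energy.

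## 1. Introduction

Forces between quantum particles often have to be studied with composite targets. The neutron–neutron interaction, for instance, is probed by scattering neutrons on deuterons. In the simplest model, a particle 3 collides with a bound state $\psi$ of particles 1 and 2, and interacts with them through potentials $V_1$ and $V_2$. The inverse problem is whether the elastic amplitude determines these potentials.

The situation is well understood when all particles are free before and after the collision. Enss and Weder [8] recovered the pair potentials from the high-energy limit of the free-to-free scattering operator. Vasy showed that the singularities of the three-body free-to-free scattering matrix at one positive energy determine the two-body scattering matrices at lower energies (see [20]). Such data require the preparation of three colliding beams.

For two-cluster data, the known results concern the *effective potential*, the average of the total projectile–target interaction over the state $\psi$. Wang [21], Enss and Weder [9], and Novikov [16] recovered it from high-energy asymptotics. The work closest to ours is that of Uhlmann and Vasy [18], [19]. They proved that, if the unknown interactions are small, two-cluster data on a suitable interval below break-up determine the Fourier transform of the effective potential in a ball.

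The effective potential does not determine the forces. For equal masses and even $\psi$, it depends only on $V_1+V_2$. A three-body force can change it arbitrarily on a bounded set. To our knowledge, uniqueness of the individual pair potentials from elastic data has remained open, even for data at all energies.

Physicists have long tried to extract two-body amplitudes from experiments with composite targets by analytic continuation, beginning with Chew and Low [4]. The singularity relevant to elastic scattering is the anomalous threshold of the triangle diagram [12], whose discontinuity is given by Cutkosky's rule [5]. For the second Born term of a separable neutron–deuteron model, Fuda [11] showed that this discontinuity involves only the on-shell two-body T-matrix. We prove the corresponding statement for the full amplitude with local potentials. We then show that the discontinuity can be inverted even though the target is unknown.

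Our potentials are real, bounded and compactly supported. The masses and the binding energy are given. The results are as follows.

- For $m_1\ne m_2$, the elastic amplitude on any energy interval determines $V_1$ and $V_2$, up to the choice of origin in the pair (Theorem 5.1). No smallness, smoothness or symmetry is assumed, and the binding potential and three-body force are unknown. For $m_1=m_2$, uniqueness holds for identical constituents and for central forces.
- Without a three-body force, the whole Hamiltonian is determined, apart from explicit degenerate cases (Theorem 5.4).
- For generic central potentials, one energy below break-up determines the interaction with the lighter constituent, and both interactions if $m_1=m_2$ (Theorem 6.1).

The case of equal masses with two different non-central potentials is not settled here, and no stability is claimed.

The proofs rest on the behaviour of the amplitude $A$ at imaginary momentum transfer $2i\eta n$, $n\in S^2$. Near a point $\eta_1$ fixed by the masses and the binding energy, it has the form [see (4.7), (4.8)]
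$$A=\frac{\rm const}{\eta}\,D(\eta)\log\frac1{\eta_1-\eta}+\text{holomorphic terms},\qquad D=\oint w\,f\,d\varphi .$$
Here $f$ is an on-shell two-body amplitude, and the weight $w$ is built from the tail of $\psi$. The branch point of $f$ at zero energy allows us to separate $w$ from $f$. At a single energy, we instead continue $D$ until its contour meets the poles of $f$ in the unphysical sheet.

Sec. 2 fixes the notation, and Sec. 3 treats two-body amplitudes. The singularity of the elastic amplitude is computed in Sec. 4. Sec. 5 deals with data on an interval, and Sec. 6 with data at one energy.

## 2. Notations

Let $m_1\le m_2$ and $m_3$ be the masses. We use Jacobi coordinates $X=(x,y)\in\mathbb R^6$, scaled so that the kinetic energy is $-\Delta_X$. Here $x$ is the internal coordinate of the pair $(1,2)$. The Jacobi coordinates associated with the pair $(j,3)$, $j=1,2$, are
$$x_j=c_jx+s_jy,\qquad y_j=-s_jx+c_jy,$$
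where $s_j=\sin\phi_j$, $c_j=(-1)^{j-1}\cos\phi_j$, $0<\phi_j<\pi/2$, and
$$\tan\phi_j=m_j\Big(\frac{m_1+m_2+m_3}{m_1m_2m_3}\Big)^{1/2}.$$
We abbreviate $c=c_1$, $s=s_1$. Any two of $x,x_1,x_2$ form a coordinate system in $\mathbb R^6$.

The Hamiltonian is
$$H=-\Delta_X+V_0(x)+I,\qquad I=V_1(x_1)+V_2(x_2)+W(X).$$
All four potentials are real, bounded and compactly supported, and **we always assume $V_1\neq0$, $V_2\ne0$**. We put $h_j=-\Delta+V_j$ in $L^2(\mathbb R^3)$, and let $\mathcal B$ be a ball about the origin containing the supports of the pair potentials.

Let $\psi$ be real and normalized, with $h_0\psi=-\kappa^2\psi$, $\kappa>0$. The collection $(V_0,V_1,V_2,W,\psi)$ is called a *system*. A tilde marks a second system with the same masses and the same $\kappa$.

We write $(u,v)=\int uv$ without conjugation, $\hat u(\xi)=\int e^{-i\xi\cdot x}u\,dx$, and $\zeta^2=\zeta\cdot\zeta$ for $\zeta\in\mathbb C^3$. Put
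$$g=-\widehat{V_0\psi},\qquad G(\omega)=g(i\kappa\omega)\quad(\omega\in S^2),\qquad \eta_j=\kappa\tan\phi_j .$$
The function $g$ is entire, and $g(-\bar\xi)=\overline{g(\xi)}$. The eigenvalue equation gives
$$\hat\psi(\xi)=\frac{g(\xi)}{\xi^2+\kappa^2},\qquad \psi(x)=\frac{e^{-\kappa|x|}}{4\pi|x|}\Big(G\big(x/|x|\big)+O(|x|^{-1})\Big).\tag{2.1}$$
Expansion in spherical harmonics shows that the real-analytic function $G$ determines $\psi$ outside $\mathcal B$. By unique continuation, $G\not\equiv0$.

Let $\mathcal T$ consist of $0$ and the eigenvalues of $h_0,h_1,h_2,H$. We use the limiting absorption principle [17], [1, Ch. 9]: the set $\mathcal T$ is closed and countable, and for $R(z)=(H-z)^{-1}$ the operator $\langle X\rangle^{-1}R(z)\langle X\rangle^{-1}$ extends continuously from $\operatorname{Im}z>0$ to $\mathbb R\setminus\mathcal T$. Resolvents at real energies always mean these boundary values.

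With $\Psi_k=\psi(x)e^{ik\cdot y}$, set
$$\mathcal A(k',k;z)=\big(\Psi_{-k'},(I-IR(z)I)\Psi_k\big).\tag{2.2}$$
For $z>-\kappa^2$, $z\notin\mathcal T$, and real $k,k'$ with $k^2=k'^2=z+\kappa^2$, this is the *elastic amplitude* at energy $z$, up to a constant factor [10].

The amplitude is unchanged when the system is translated in $x$. A translation by $d$ replaces $\psi$ by $\psi(\cdot-d)$, $G$ by $e^{\kappa d\cdot\omega}G$, and $V_j$ by $V_j(\cdot-c_jd)$ for $j=1,2$. If $m_1=m_2$, the amplitude is also unchanged by the reflection $x\mapsto-x$, which interchanges $V_1$ and $V_2$. Systems related by these operations are called *equivalent*.

An energy $z\in(-\kappa^2,0)\setminus\mathcal T$ is *admissible* if $s^2z-\kappa^2$ is not an eigenvalue of $h_1$ or $h_2$. Admissible energies form an open set with countable complement in $(-\kappa^2,0)$.

## 3. Analytic continuation of the two-body amplitudes

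### 3.1. General potentials

Let $h=-\Delta+V$, with $V$ real, bounded and supported in $\mathcal B$. The operator
$$T(\lambda)=V-V(h-\lambda^2)^{-1}V$$
in $L^2(\mathcal B)$ continues meromorphically from the physical sheet $\operatorname{Im}\lambda>0$ to $\mathbb C$. It has no poles in $\mathbb R\setminus\{0\}$, and $T(\lambda)=V+O(\lambda^{-1})$ as $\lambda\to+\infty$; see [7, Ch. 3]. Put
$$t(\lambda;\zeta',\zeta)=\big(e^{-i\zeta'\cdot x},T(\lambda)e^{i\zeta\cdot x}\big).$$
For $\lambda>0$, the scattering matrix $S(\lambda)$ is unitary in $L^2(S^2)$, and $S(\lambda)-1$ has the kernel $-i\lambda(8\pi^2)^{-1}t(\lambda;\lambda\theta',\lambda\theta)$. Its high-energy limit determines $V$. The optical theorem reads
$$\operatorname{Im}t(\lambda;\bar\zeta,\zeta)=-\frac{\lambda}{16\pi^2}\int_{S^2}|t(\lambda;\lambda\theta,\zeta)|^2d\theta,\qquad\lambda>0,\ \zeta\in\mathbb C^3.\tag{3.1}$$

For $b\in\mathbb R^3\setminus\{0\}$ and $Q$ in the plane $b^\perp$, define
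$$f_b(Q)=t\big(\sqrt E;\,Q-ib,\,Q+ib\big),\qquad E=Q^2-b^2,$$
where $\sqrt E$ is the boundary value from the physical sheet. Split the Laurent series of $T$ at $0$ into even and odd parts. For $|E|$ smaller than a constant independent of $b$, this gives
$$f_b=(E+i0)^{-N}u_0(Q)+(E+i0)^{1/2-N}u_1(Q),\tag{3.2}$$
with an integer $N$ and real-analytic $u_0,u_1$. Formula (3.2) defines $f_b$ as a distribution near the circle $|Q|=|b|$. Its wave front set there lies in the outward conormal $\{(Q,\alpha Q):|Q|=|b|,\ \alpha>0\}$.

**Lemma 3.1.** *If $V\ne0$, then for a dense set of $b$ the distribution $f_b$ is singular at every point of the circle $|Q|=|b|$.*

*Proof.* If $u_1\not\equiv0$, the radial expansion of $f_b$ contains a half-integer power at all but finitely many points of the circle. The singular support, being closed, then contains the circle.

Suppose that $u_1\equiv0$ for an open set of $b$. For $E<0$ the operator $T(\sqrt E)$ is self-adjoint, so $f_b$ is real. By (3.2) it is also real for small $E>0$. Then (3.1) gives $t(\lambda;\lambda\theta,Q+ib)=0$ for small $\lambda=\sqrt E>0$.

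For fixed $\lambda$, the points $Q+ib$ fill an open subset of the connected complex quadric $\zeta^2=\lambda^2$. Hence $S(\lambda)=1$ for small $\lambda$, and by analyticity for all $\lambda>0$. Thus $V=0$. ∎

### 3.2. Central potentials

Let $V$ be central. The eigenvalue of $S(\lambda)$ in angular momentum $l$ is
$$S_l(\lambda)=J_l(-\lambda)/J_l(\lambda).$$
The Jost function $J_l$ is entire of exponential type and tends to $1$ at infinity in $\operatorname{Im}\lambda\ge0$ [15, Ch. 12]. In particular, the unphysical sheet is described by $S_l(-\lambda)=S_l(\lambda)^{-1}$; see [14, Sec. 3] for the operator form of this relation. We need four further facts.

**(i)** *One function $S_l$ determines $V$.* If $S_l=\tilde S_l$, the regular radial solutions are proportional outside $\mathcal B$. The Weyl functions at the radius of $\mathcal B$ then coincide. By the Borg–Marchenko theorem [2], the Weyl function determines the potential.

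**(ii)** *If $V\ne0$, then $S_l\to0$ along almost every ray in the lower half-plane.* Put $\varkappa=\limsup r^{-1}\log|J_l(-ir)|$. The Ahlfors–Heins theorem [3, Ch. 7] gives $r^{-1}\log|J_l(re^{-i\vartheta})|\to\varkappa\sin\vartheta$ for almost all $\vartheta\in(0,\pi)$. If $\varkappa\le0$, then $J_l$ is bounded by the Phragmén–Lindelöf principle. This forces $J_l=1$, and $V=0$ by (i). Hence $\varkappa>0$, which proves the claim.

**(iii)** *For some $C$ and all $\lambda\in\mathbb C$,*
$$|S_l(\lambda)-1|\le(C|\lambda|/l)^{2l+1}\qquad\text{if } l\ge2C(1+|\lambda|).\tag{3.3}$$
The free resolvent in $L^2(\mathcal B)$ is compact, is norm continuous in $\operatorname{Im}\lambda\ge0$, and tends to zero at infinity there. Its restriction to angular momentum $l$ is therefore uniformly small for large $l$. So the restriction $T_l$ of $T$ is uniformly bounded in that half-plane. Now (3.3) follows there from
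$$S_l-1=-2i\lambda\big(j_l(\lambda\,\cdot),T_l\,j_l(\lambda\,\cdot)\big),\qquad |j_l(\alpha)|\le\frac{|\alpha|^le^{|\alpha|}}{(2l+1)!!}.$$
The relation $S_l(-\lambda)=S_l(\lambda)^{-1}$ extends it to the lower half-plane, with a larger $C$.

Consequently, for $\zeta^2=\zeta'^2=\lambda^2$ and $\tau=-(\zeta-\zeta')^2$, the amplitude $t(\lambda;\zeta',\zeta)$ equals
$$f(\lambda,\tau)=\frac{2\pi i}\lambda\sum_{l\ge0}(2l+1)\big(S_l(\lambda)-1\big)P_l\Big(1+\frac\tau{2\lambda^2}\Big).\tag{3.4}$$
This function is entire in $\tau$ and meromorphic in $\lambda$. Only finitely many terms contribute to each pole $\lambda\neq0$.

**(iv)** *The function $f$ is bounded for $|\tau|\le1$, $\operatorname{Im}\lambda\ge0$ and large $|\lambda|$* (Khuri [13]). To see this, choose $\zeta,\zeta'=\lambda e+O(1)$ with $e\in S^2$, and conjugate $T(\lambda)$ by $e^{i\lambda e\cdot x}$. The conjugated free resolvent has the kernel
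$$\frac{\exp\big(i\lambda[\,|x-x'|-e\cdot(x-x')\,]\big)}{4\pi|x-x'|}.$$
Its norm in $L^2(\mathcal B)$ is bounded in the upper half-plane and is $O(|\lambda|^{-1})$ on the real axis. By Phragmén–Lindelöf it is $O(|\lambda|^{-1})$ throughout the half-plane. The Born series then gives (iv).

**Lemma 3.2.** *Let $N\in\{1,2\}$ and $a,\tilde a>0$. Let $V_j,\tilde V_j$, $j\le N$, be nonzero central potentials such that, for some $l$,*
$$a\sum_{j\le N}(S_{j,l}-1)=\tilde a\sum_{j\le N}(\tilde S_{j,l}-1).$$
*Then $a=\tilde a$, and the two families of potentials coincide up to order.*

*Proof.* Taking the limit along a ray as in (ii) gives $a=\tilde a$. For $N=1$, apply (i).

For $N=2$, the sums $S_{1,l}+S_{2,l}$ and $\tilde S_{1,l}+\tilde S_{2,l}$ coincide and are not identically zero. Complex conjugation on the real axis shows that the sums of the reciprocals coincide too. Hence the products coincide, and
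$$(S_{1,l}-\tilde S_{1,l})(S_{1,l}-\tilde S_{2,l})=0.$$
One of these meromorphic factors vanishes identically, and (i) applies. ∎

**Lemma 3.3.** *Let $\Sigma_l=\sum_ia_i(S_{i,l}-1)$ be a finite linear combination formed from nonzero central potentials, with coefficients independent of $l$. If the poles of all the $\Sigma_l$ lie in one bounded set, then $\Sigma_l=0$ for all large $l$.*

*Proof.* By (3.3), there is $l_0$ such that for $l\ge l_0$ the function $\Sigma_l$ is entire and is $O(\lambda^{2l+1})$ at zero. It is a quotient of entire functions of exponential type, so it is of exponential type by Lindelöf's theorem. It is bounded by $M=2\sum|a_i|$ on $\mathbb R$, and by (ii) it is bounded on a ray in the lower half-plane. Phragmén–Lindelöf gives
$$|\Sigma_l(\lambda)|\le M,\qquad\operatorname{Im}\lambda\le0,\quad l\ge l_0.\tag{3.5}$$

Let $F=\sum a_if_i$. For $m\ge l_0$, the function
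$$\partial_\tau^mF(\lambda,0)=\frac{2\pi i}{\lambda(2\lambda^2)^m}\sum_{l\ge m}(2l+1)P_l^{(m)}(1)\,\Sigma_l(\lambda)$$
is entire. Since $P_l^{(m)}(1)=O(l^{2m})$, estimates (3.3) and (3.5) show that it is $O(1+|\lambda|)$ in the lower half-plane. By (iv) it is bounded in the upper half-plane. It is therefore constant.

Thus $F(\lambda,\tau)-F(-\lambda,\tau)$ is a polynomial in $\tau$ of degree less than $l_0$. Comparing Legendre coefficients in (3.4), we find that $\Sigma_l$ is odd for $l\ge l_0$. By (3.5) it is bounded in $\mathbb C$, and hence zero. ∎

## 4. The elastic amplitude in the physical sheet

### 4.1. Continuation in the angle and the energy

For orthonormal $e,n\in\mathbb R^3$, put
$$k=\mu e+i\eta n,\qquad k'=\mu e-i\eta n,\qquad z=\mu^2-\eta^2-\kappa^2,$$
and denote the value of (2.2) by $A(\mu,\eta)$. For $x_j\in\mathcal B$ we have $x=-s_jy_j+O(1)$ and $y=c_jy_j+O(1)$. Therefore
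$$|\Psi_k|\le C\exp\big(|c_j|(|\operatorname{Im}k|-\eta_j)|y_j|\big),\qquad x_j\in\mathcal B.\tag{4.1}$$
Since $\eta_1\le\eta_2$, the function (2.2) is holomorphic for $|\operatorname{Im}k|,|\operatorname{Im}k'|<\eta_1$ and $\operatorname{Im}z>0$. It is continuous up to $z\in\mathbb R\setminus\mathcal T$. With $q=2i\eta n$, its Born term is
$$U(q)=\sum_{j=1}^2s_j^{-3}\,\hat V_j(-q/s_j)\,\widehat{\psi^2}(c_jq/s_j)+\int\psi^2We^{iq\cdot y}dX.\tag{4.2}$$

**Lemma 4.1.** *If two systems have the same elastic amplitude at an energy $z$, then $A=\tilde A$ for $0\le\eta<\eta_1$ and $\mu=(z+\kappa^2+\eta^2)^{1/2}$. If their amplitudes agree on an open interval of energies, this conclusion holds for every $z>-\kappa^2$ outside $\mathcal T\cup\tilde{\mathcal T}$, and $U=\tilde U$.*

*Proof.* Write $(\mu,\eta)=(z+\kappa^2)^{1/2}(\cosh\vartheta,\sinh\vartheta)$. Imaginary $\vartheta$ gives physical momenta, and $|\operatorname{Im}k|=|\operatorname{Im}k'|=(z+\kappa^2)^{1/2}|\sinh\operatorname{Re}\vartheta|$. Continuation in $\vartheta$ proves the first assertion.

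Now fix $\eta\in[0,\eta_1)$. The function $A-\tilde A$ is holomorphic in the half-strip
$$\operatorname{Re}\mu>0,\qquad0<\operatorname{Im}\mu<(\eta_1^2-\eta^2)^{1/2}.$$
It vanishes on a boundary interval, so it vanishes identically, together with its other boundary values.

Finally, let $\operatorname{Re}\mu\to\infty$ with $\operatorname{Im}\mu$ fixed. The norms of $I\Psi_k$ and $I\Psi_{-k'}$ stay constant, while $\|R(z)\|\le1/\operatorname{Im}z\to0$. Hence $A\to U$. ∎

### 4.2. The triangle singularity

Fix $e,n$ and an admissible $z$, and let $\mu=(z+\kappa^2+\eta^2)^{1/2}$. A function of $\eta<\eta_1$ will be called *regular* if it extends holomorphically to a neighbourhood of $\eta_1$. Write
$$\Psi=\Psi_k,\qquad\Psi'=\Psi_{-k'},\qquad R_j=(-\Delta_X+V_j(x_j)-z)^{-1},$$
and introduce the singly scattered waves $\chi_j=R_jV_j\Psi$ and $\chi_j'=R_jV_j\Psi'$.

By (2.1) and a change of variables,
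$$\int e^{-ip\cdot y_j}\Psi\,dy_j=\frac{g(\xi)e^{i\zeta\cdot x_j}}{s_jN_+},\qquad\int e^{ip\cdot y_j}\Psi'dy_j=\frac{g(-\xi')e^{-i\zeta'\cdot x_j}}{s_jN_-}.\tag{4.3}$$
Here $\xi=(c_jk-p)/s_j$ and $\zeta=(k-c_jp)/s_j$, the primed vectors are formed with $k'$, and
$$N_\pm=v^2\mp2ic_j\eta\,v\cdot n+c_j^2(\eta_j^2-\eta^2),\qquad v=p-c_j\mu e.\tag{4.4}$$

Consider these denominators at $\eta=\eta_1$. If $m_j>m_1$, they have no real zeros, and we put $\beta=0$. If $m_j=m_1$, their only real zero is $p_*=c_j\mu e$. Then $z-p_*^2=s^2z-\kappa^2$ belongs to the resolvent set of $h_j$. In this case we take $\beta\in C_0^\infty(\mathbb R^3)$ equal to $1$ near $p_*$, with sufficiently small support.

In the second case, choose also a small smooth $\beta_0\ge0$, supported in the interior of $\{\beta=1\}$, with $\beta_0(p_*)>0$. Put
$$\Gamma_\pm=\{p\pm i\operatorname{sgn}(c_j)\beta_0(p)n:\ p\in\mathbb R^3\}.$$
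On $\Gamma_\pm$, for real $\eta\le\eta_1$ close to $\eta_1$,
$$\operatorname{Re}N_\pm=|\operatorname{Re}v|^2+\beta_0(2c\eta-\beta_0)+c^2(\eta_1^2-\eta^2)>0.\tag{4.5}$$
For $\eta<\eta_1$, the same holds along the straight deformation from $\mathbb R^3$ to $\Gamma_\pm$. Consequently $\int\beta\,\Phi\,N_\pm^{-1}dp$ is regular for every $\Phi(p,\eta)$ holomorphic near $\operatorname{supp}\beta\times\{\eta_1\}$.

**Lemma 4.2.** *Let $\delta=|z|^{1/2}/2$. For every $\varepsilon>0$, the $L^2(\mathbb R^6)$-valued functions $e^{\delta|x_j|-\varepsilon|y_j|}\chi_j$ and $e^{\delta|x_j|-\varepsilon|y_j|}\chi_j'$ are regular.*

*Proof.* For $F$ supported in $\{x_j\in\mathcal B\}$, we have
$$\|\langle y_j\rangle^{-1}e^{\delta|x_j|}R_jF\|\le C\|\langle y_j\rangle F\|.\tag{4.6}$$
Indeed, $R_j$ is bounded on the non-negative spectral subspace of $h_j$, because $z<0$. On each of the finitely many negative eigenspaces, it is a free resolvent in $y_j$ at a nonzero energy. This gives (4.6) without the exponential. The exponential is then gained from
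$$R_jF=(-\Delta_X-z)^{-1}(F-V_jR_jF),$$
since the convolution kernel remains integrable after multiplication by $\langle X\rangle e^{\delta|X|}$. The same argument gives convergence of $R_j(z+i\epsilon)$ to $R_j$ between these spaces.

Split (4.3) using $\beta$ and $1-\beta$. The part with $1-\beta$ is regular with values in $H^1(\mathbb R^3_p;L^2(\mathcal B))$, so (4.6) applies to it. The other part contributes to $\chi_j$ the integral
$$\frac1{(2\pi)^3s_j}\int\beta\,e^{ip\cdot y_j}\frac{g(\xi)}{N_+}\,(h_j+p^2-z)^{-1}\big[V_je^{i\zeta\cdot x_j}\big]dp .$$
Move the contour to $\Gamma_+$, with $\beta_0\le\varepsilon/2$. Then $|e^{ip\cdot y_j}|\le e^{\varepsilon|y_j|/2}$. The last factor is holomorphic with values in $e^{-\delta|x_j|}L^2$, since $z-p^2$ is close to $s^2z-\kappa^2<z$. Regularity now follows from (4.5). For $\chi_j'$, use $\Gamma_-$. ∎

**Theorem 4.3.** *At an admissible energy,*
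$$A=\frac{1}{16\pi s^2c\,\eta}\Big(\sum_{j:\,m_j=m_1}D_j(\eta)\Big)\log\frac1{\eta_1-\eta}+\text{a regular function}.\tag{4.7}$$
*The functions $D_j$ are holomorphic near $\eta_1$. For real $\eta>\eta_1$ close to $\eta_1$,*
$$D_j=\frac1{2\pi}\int_0^{2\pi}\big|g(u/c_j+ic_jb)\big|^2f_{j,b}(s\mu e+u)\,d\varphi,\qquad b=\eta n/s,\tag{4.8}$$
*where $u=u(\varphi)$ runs over the circle in $b^\perp$ of radius $r=c(c^2b^2-\kappa^2)^{1/2}$ about the origin.*

*Proof.* We first remove the multiple scattering terms, as in Faddeev's method [10]. Put
$$\Theta=W\Psi-\sum_j(V_0+I-V_j)\chi_j,$$
and define $\Theta'$ in the same way. Then $R(z)I\Psi=\chi_1+\chi_2+R(z)\Theta$. Using this identity and its primed version, we obtain
$$\begin{aligned}A={}&\sum_j\big(\Psi',V_j(\Psi-\chi_j)\big)+(\Psi',W\Psi)-\sum_j\big((I-V_j)\Psi',\chi_j\big)\\&-(\chi_1'+\chi_2',\Theta)-(\Theta',R(z)\Theta).\end{aligned}\tag{4.9}$$
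On the support of $V_0+I-V_j$, and on that of $I-V_j$, we have $|x_j|\ge C^{-1}|X|-C$. Together with (4.6), this justifies deriving (4.9) for $\operatorname{Im}z>0$ and passing to the limit with $k,k'$ fixed.

By Lemma 4.2, the same inequality shows that $\Theta$, $\Theta'$ and $(I-V_j)\chi_j$ are regular with values in $e^{-\delta'|X|}L^2$ for some $\delta'>0$. Choose $\varepsilon<\delta'$ and use (4.1). Then all terms of (4.9) outside the first sum are regular.

Split the $j$-th term of that sum using $\beta$. The part with $1-\beta$ is regular by (4.6), since both factors (4.3) can be cut off near $p_*$. There remains, for $m_j=m_1$,
$$\frac1{(2\pi)^3s^2}\int\frac{\beta\,\Phi}{N_+N_-}dp,\qquad\Phi=g(\xi)g(-\xi')\,t_j\big(\sqrt{z-p^2};\zeta',\zeta\big).\tag{4.10}$$
The function $\Phi$ is holomorphic near $(v,\eta)=(0,\eta_1)$.

Let $O_\varphi$ be the rotation about $n$ through the angle $\varphi$, and let $\partial_\varphi=(n\times v)\cdot\nabla_v$. Denote by $\Phi^{\rm av}$ the mean of $\Phi(O_\varphi v,\eta)$. Integration by parts gives
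$$\Phi-\Phi^{\rm av}=\partial_\varphi\Phi_0,\qquad\Phi_0=\frac1{2\pi}\int_0^{2\pi}\varphi\,\Phi(O_\varphi v,\eta)\,d\varphi.$$
The mean is a holomorphic function of $v^2$, $v\cdot n$ and $\eta$. By (4.4), it is therefore a holomorphic function of $N_+$, $N_-$ and $\eta$. Thus
$$\Phi=D_j(\eta)+N_+\Phi_++N_-\Phi_-+\partial_\varphi\Phi_0$$
with holomorphic $\Phi_\pm$, where $D_j$ is the value of $\Phi^{\rm av}$ at $N_+=N_-=0$.

The terms with $\Phi_\pm$ give regular contributions to (4.10), by (4.5). So does the term with $\Phi_0$: the field $\partial_\varphi$ annihilates $N_\pm$, and integration by parts replaces $\beta$ by $-\partial_\varphi\beta$, which vanishes near $p_*$. In the remaining term we may drop $\beta$, at the cost of a regular function. Plancherel's formula gives
$$\int\frac{dp}{N_+N_-}=(2\pi)^3\int\frac{e^{-2s\kappa|y|-2c_j\eta\,n\cdot y}}{16\pi^2|y|^2}dy=\frac{\pi^2}{2c\eta}\log\frac{\eta_1+\eta}{\eta_1-\eta}.$$
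This proves (4.7).

For $\eta>\eta_1$, the equations $N_\pm=0$ define the real circle $v\perp n$, $v^2=c^2(\eta^2-\eta_1^2)$. With $u=-c_jv/s$, we have on this circle
$$\xi=u/c_j+ic_jb,\quad\xi'=\bar\xi,\quad\zeta=s\mu e+u+ib,\quad\zeta'=\bar\zeta,\quad\zeta^2=z-p^2.$$
Substitution in $\Phi$ gives (4.8). ∎

The logarithm is not meromorphic at $\eta_1$. Hence the values of $A$ for $\eta<\eta_1$ determine the sum of the $D_j$ in (4.7).

## 5. Recovery of the potentials from an interval of energies

**Theorem 5.1.** *Let two systems have the same elastic amplitude on a nonempty open interval of energies. Suppose that one of the following conditions holds for both systems:*

*(a) $m_1<m_2$;*

*(b) $m_1=m_2$, $V_1=V_2$, and $\psi$ is even or odd;*

*(c) $m_1=m_2$, and $V_1,V_2,\psi$ are radial.*

*Then, after one system is replaced by an equivalent one,*
$$V_1=\tilde V_1,\qquad V_2=\tilde V_2,\qquad\psi=\pm\tilde\psi\ \text{ outside a ball}.$$

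No assumption relates $V_0$ to $\tilde V_0$, or $W$ to $\tilde W$.

We begin by writing down what Sec. 4 gives. Put
$$w_b(\varphi)=|g(u(\varphi)/c+icb)|^2.$$
This function has period $\pi$, because $g(-\bar\xi)=\overline{g(\xi)}$. In cases (b) and (c), it is the weight in both $D_1$ and $D_2$. Put $F_b=f_{1,b}$ in cases (a) and (b), and $F_b=f_{1,b}+f_{2,b}$ in case (c).

Apply Lemma 4.1 and Theorem 4.3 on a short compact interval of energies admissible for both systems. We obtain $\varepsilon_0>0$ and an open interval $\mathcal J\subset(0,\infty)$ such that
$$\int w_b\,F_b(P+u)\,d\varphi=\int\tilde w_b\,\tilde F_b(P+u)\,d\varphi\tag{5.1}$$
whenever
$$\kappa/c<|b|<\kappa/c+\varepsilon_0,\qquad P\perp b,\qquad|P|\in\mathcal J.$$
Indeed, $\varepsilon_0$ and $\mathcal J$ can be chosen so that all two-body energies involved are negative and stay away from the eigenvalues. Both sides are then analytic on this set, and the local identities from Theorem 4.3 extend over it. Decreasing $\varepsilon_0$ makes $r$ as small as we wish.

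**Lemma 5.2.** *In cases (a) and (b), $\tilde G=Ce^{\kappa d\cdot\omega}G$ for some $d\in\mathbb R^3$ and real $C\neq0$.*

*Proof.* Write $P=\alpha e$ with $|e|=1$. For $\operatorname{Re}\alpha>r$ and $\operatorname{Im}\alpha>0$,
$$\operatorname{Im}(P+u)^2=2\operatorname{Im}\alpha\,(\operatorname{Re}\alpha+e\cdot u)>0.$$
So (5.1) continues to this quadrant. Its boundary value is an identity of distributions in $P\in b^\perp$ on the annulus $||P|-|b||<2r$. On this annulus we may replace $F_b,\tilde F_b$ by compactly supported distributions $F,\tilde F$, obtained by cutting off (3.2) smoothly outside $||Q|-|b||\le3r$.

The left side of (5.1) is the convolution of $F$ with the even measure $w_b\,d\varphi$. By stationary phase, the Fourier transform of this measure is, for large $|Z|$,
$$e^{-ir|Z|}a_+(Z)+e^{ir|Z|}a_-(Z),$$
where $a_\pm$ are classical symbols with
$$a_\pm=e^{\pm i\pi/4}\Big(\frac{2\pi}{r|Z|}\Big)^{1/2}\Big(w_b\pm\frac{i}{2r|Z|}\big(w_b''+\tfrac14w_b\big)+O(|Z|^{-2})\Big).\tag{5.2}$$
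The weight is evaluated at the polar angle of $Z$.

Let $\mathsf D=-i\nabla_P$ and $Y_\pm=a_\pm(\mathsf D)F-\tilde a_\pm(\mathsf D)\tilde F$. The wave front sets of $Y_\pm$ lie in the outward conormal of $|P|=|b|$. Hence $e^{\mp ir|\mathsf D|}Y_\pm$ can be singular only on the circle $|P|=|b|\pm r$. These two circles are disjoint, and by (5.1) the sum of the two distributions is smooth near both. Therefore $Y_+$ and $Y_-$ are smooth, and so is
$$(\tilde a_-a_+-\tilde a_+a_-)(\mathsf D)F=\tilde a_-(\mathsf D)Y_+-\tilde a_+(\mathsf D)Y_-.$$

For $b$ in the dense set of Lemma 3.1, the wave front set of $F$ contains every direction. The principal symbol of the operator on the left must then vanish. By (5.2), this means that
$$w_b''\tilde w_b=w_b\tilde w_b''.\tag{5.3}$$
By continuity, (5.3) holds for all $b$ under consideration.

Let $n=b/|b|$ vary in a small disc in $S^2$ on whose closure $G\tilde G\ne0$. For small $r$, both weights are positive, and (5.3) gives $(\tilde w_b/w_b)'={\rm const}\cdot w_b^{-2}$. Periodicity forces the constant to vanish. So $\tilde w_b/w_b$ does not depend on $\varphi$.

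Put $\ell=\log|\tilde G/G|$, $c|b|=\kappa\cosh\vartheta$ and $\nu=u/r$. Let $\gamma(\alpha)=n\cos\alpha+\nu\sin\alpha$ be the geodesic through $n$ in the direction $\nu$. Then $w_b=G(\gamma(i\vartheta))G(\gamma(-i\vartheta))$, whence
$$\log(\tilde w_b/w_b)=2\ell(n)-\vartheta^2\,\nabla^2\ell(\nu,\nu)+O(\vartheta^4).$$
The left side does not depend on $\nu$. Thus the spherical Hessian $\nabla^2\ell$ is a function $\Lambda$ times the metric.

On $S^2$ one has $\operatorname{div}\nabla^2\ell=\nabla\Delta\ell+\nabla\ell$, so $\Lambda+\ell$ is constant. Differentiation now shows that the vector $\nabla\ell-\Lambda\omega\in\mathbb R^3$ is constant; call it $\kappa d$. Then $\ell=\kappa d\cdot\omega+{\rm const}$ on the disc. The assertion follows on all of $S^2$ by analyticity. ∎

In case (a), we translate the first system so that $d=0$. In case (b), $d=0$ automatically, since $G^2$ and $\tilde G^2$ are even. In case (c), both $G$ and $\tilde G$ are constants. So in all cases we may assume that $\tilde G=CG$, and therefore $\tilde w_b=C^2w_b$.

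**Lemma 5.3.** *For all $\lambda>0$, the two-body scattering matrices satisfy*
$$\sum_{j:\,m_j=m_1}\big(S_j(\lambda)-1\big)=C^2\sum_{j:\,m_j=m_1}\big(\tilde S_j(\lambda)-1\big).$$

*Proof.* Fix $n$ with $G(n)\ne0$. The function $F_b(Q)-C^2\tilde F_b(Q)$ is analytic for $|b|$ near $\kappa/c$ and $|Q|\in\mathcal J$. If it is not identically zero, write it as $(|b|-\kappa/c)^mK(|b|,Q)$ with $K(\kappa/c,\cdot)\not\equiv0$. Divide (5.1) by $(|b|-\kappa/c)^m$ and let $|b|\downarrow\kappa/c$. The circle shrinks to a point, and we get $G(n)^2K(\kappa/c,P)=0$ for $|P|\in\mathcal J$. This is a contradiction.

Hence $F_b(Q)=C^2\tilde F_b(Q)$ on an open set of pairs $Q\perp b$. For each $\lambda$ in an interval of the imaginary axis, the corresponding points $\zeta=Q+ib$ fill an open subset of the quadric $\zeta^2=\lambda^2$. A holomorphic function of $(\zeta',\zeta)$ on the product of two copies of this quadric is identically zero if it vanishes on an open piece of $\zeta'=\bar\zeta$. So the identity holds for all on-shell momenta. Continuation in $\lambda$ finishes the proof. ∎

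*Proof of Theorem 5.1.* In case (c), Lemmas 5.3 and 3.2 give $C^2=1$ and $\{V_1,V_2\}=\{\tilde V_1,\tilde V_2\}$.

In cases (a) and (b), we have $S_1-1=C^2(\tilde S_1-1)$. Since $\tilde V_1\ne0$, some $\tilde S_1(\lambda)$ has an eigenvalue $1+\alpha$ with $\alpha\ne0$. Unitarity of both matrices gives
$$1=|1+C^2\alpha|^2=1+C^2(C^2-1)|\alpha|^2.$$
Thus $C^2=1$, $S_1=\tilde S_1$ and $V_1=\tilde V_1$.

In all cases $\tilde G=\pm G$, so $\psi=\pm\tilde\psi$ outside a ball.

It remains to determine $V_2$ in case (a). The function $\psi^2-\tilde\psi^2$ has compact support. By (4.2) and $U=\tilde U$, the product
$$(\hat V_2-\hat{\tilde V}_2)(-2i\eta n/s_2)\cdot\widehat{\psi^2}(2ic_2\eta n/s_2)$$
agrees with an entire function of $\eta$ on $[0,\eta_1)$, and hence on $[0,\eta_2)$. By (2.1), as $\eta\uparrow\eta_2$ the second factor equals
$$\frac1{32\pi^2\kappa}\int_{S^2}\frac{G(\omega)^2\,d\omega}{1+(\eta/\eta_2)\,n\cdot\omega}+O(1).$$
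If $G(-n)\ne0$, this is asymptotic to a positive multiple of $|\log(\eta_2-\eta)|$, so it is not meromorphic at $\eta_2$. The first factor must therefore vanish for all $\eta$. This holds for an open set of $n$, and so $V_2=\tilde V_2$. ∎

**Theorem 5.4.** *Under the hypotheses of Theorem 5.1, let $W=\tilde W=0$. In case (a), assume that the numbers $I_j=s_j^{-3}\int V_j$ satisfy*
$$m_2^NI_1+(-m_1)^NI_2\ne0,\qquad N=1,2,\dots\tag{5.4}$$
*In case (c), assume that $V_1+V_2\neq0$. Then the two systems are equivalent, up to the sign of $\psi$.*

*Proof.* Normalize the systems as in Theorem 5.1, and put $\rho=\psi^2-\tilde\psi^2$. Then $\hat\rho$ is entire, $\hat\rho(0)=0$, and (4.2) gives
$$\sum_js_j^{-3}\hat V_j(-q/s_j)\,\hat\rho(c_jq/s_j)=0.$$
In cases (b) and (c), $\rho$ is even, so the left side factors and $\rho=0$.

In case (a), the ratio $c_j/s_j$ is proportional to $(-1)^{j-1}/m_j$. If the Taylor series of $\hat\rho$ began in degree $N$, the terms of that degree would contradict (5.4). So again $\rho=0$.

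Thus $\tilde\psi=\pm\psi$ locally on $\{\psi\ne0\}$, and $V_0=\tilde V_0$ there. The zero set of a nontrivial solution of a Schrödinger equation with bounded potential has measure zero [6]. Hence $V_0=\tilde V_0$ almost everywhere. ∎

## 6. Continuation into the unphysical sheet and recovery from one energy

We call a central potential *simple* if each of its Jost functions has only simple zeros in $\mathbb C\setminus\{0\}$. Different angular momenta may share zeros.

**Theorem 6.1.** *Consider two systems in which $\psi$ is radial and the potentials $V_j$ with $m_j=m_1$ are central and simple. Suppose that their elastic amplitudes agree at one energy admissible for both. Then $V_1=\tilde V_1$ if $m_1<m_2$, and $\{V_1,V_2\}=\{\tilde V_1,\tilde V_2\}$ if $m_1=m_2$.*

*Proof.* The functions $G,\tilde G$ are nonzero constants. In the notation (3.4), put
$$F(\lambda,\tau)=\sum_{j:\,m_j=m_1}\big(G^2f_j-\tilde G^2\tilde f_j\big).$$
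By Lemma 4.1 and Theorem 4.3, for $\eta$ slightly larger than $\eta_1$,
$$\int_0^\pi F\big(\sqrt{z-p^2},\,4\eta^2/s^2\big)d\varphi=0,\tag{6.1}$$
where $p^2=c^2\mu^2+|v|^2+2c\mu|v|\cos\varphi$ and $|v|^2=c^2(\eta^2-\eta_1^2)$. We shall show that $F$ has no poles of large modulus.

The number $B=c^2\mu^2-|v|^2=c^2z+\kappa^2$ is positive and independent of $\eta$. Define $\sigma$ and $\alpha\in[-\sigma,\sigma]$ by
$$|v|=\sqrt B\sinh(\sigma/2),\qquad p^2=Be^\alpha.$$
Then $\tau(\sigma)=4\eta^2/s^2$ is a nonconstant entire function, and
$$|d\varphi|=e^{\alpha/2}(2\cosh\sigma-2\cosh\alpha)^{-1/2}|d\alpha|.$$
Put $\lambda(\alpha)=i(Be^\alpha-z)^{1/2}$. Its branch points lie on one vertical line and satisfy $|\operatorname{Im}\alpha|\ge\pi$. So $\lambda(\alpha)$ and $\lambda(-\alpha)$ are holomorphic near $0$ and in a narrow sector $\Omega=\{|\arg\alpha|<\epsilon\}$. Neither they nor their derivatives vanish there. Equation (6.1) becomes
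$$\int_0^\sigma\frac{K(\alpha,\sigma)\,d\alpha}{(\cosh\sigma-\cosh\alpha)^{1/2}}=0,\qquad K=\sum_\pm e^{\pm\alpha/2}F\big(\lambda(\pm\alpha),\tau(\sigma)\big).\tag{6.2}$$
The function $K$ is entire in $\sigma$ and meromorphic in $\alpha$. Its poles are simple, and their positions do not depend on $\sigma$. By admissibility, it is holomorphic at $\alpha=0$.

Substitute $\alpha=\sigma\theta$ in (6.2). The measure becomes $M(\theta,\sigma)(1-\theta^2)^{-1/2}d\theta$ on $[0,1]$, where
$$M^{-2}=\frac12\prod_\pm\frac{\sinh(\sigma(1\pm\theta)/2)}{\sigma(1\pm\theta)/2}.$$
The function $M$ is holomorphic and nonzero for $\sigma$ in $\Omega$ or near $0$. Hence (6.2) continues along each ray in $\Omega$ as far as the first pole of $K$.

Suppose that such a first pole $\alpha_0$ exists, with residue $\varrho(\sigma)\not\equiv0$. Subtracting the polar part in (6.2), we see that
$$\varrho(\sigma)\int_0^1\frac{M(\theta,\sigma)\,d\theta}{(\alpha_0-\sigma\theta)(1-\theta^2)^{1/2}}$$
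extends holomorphically to $\sigma=\alpha_0$. The integral is then meromorphic at that point. But as $\sigma\to\alpha_0$ along the ray, it is asymptotic to a nonzero multiple of $(1-\sigma/\alpha_0)^{-1/2}$. This contradiction shows that $K$ has no poles in $\Omega$.

As $\alpha\to\infty$ in $\Omega$, the point $\lambda(-\alpha)$ tends to $i|z|^{1/2}$ without reaching it. So it is eventually not a pole of $F$, and the two terms of $K$ cannot have cancelling poles. On the other hand, $\lambda(\alpha)$ takes every value $\lambda_0$ of large modulus. Indeed, the equation $Be^\alpha=z-\lambda_0^2$ has two solutions $\alpha$, $\alpha+2\pi i$ far out in $\Omega$, and they give the two values $\pm\lambda_0$. Therefore the poles of $F$ form a bounded set.

The Legendre polynomials are linearly independent. By (3.4), the poles of all the functions
$$\Sigma_l=\sum_{j:\,m_j=m_1}\big(G^2(S_{j,l}-1)-\tilde G^2(\tilde S_{j,l}-1)\big)$$
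therefore lie in one bounded set. Lemma 3.3 gives $\Sigma_l=0$ for large $l$, and Lemma 3.2 completes the proof. ∎

**Remark 6.2.** Simple potentials form a dense $G_\delta$ set in the Banach space of real, bounded, radial functions supported in $\mathcal B$. For fixed $l$ and $N$, the absence of multiple zeros of $J_l$ in $N^{-1}\le|\lambda|\le N$ is an open condition. By Baire's theorem, it is enough to show that this condition is dense.

The derivative of $J_l(\lambda)$ in the direction $V'$ is a nonzero multiple of the integral of $V'$ against the product of the regular and Jost solutions. We can therefore choose $V'$ so that this derivative is nonzero at each of the finitely many zeros in the annulus. Near such a zero, the equation $J_l(\lambda;V+\epsilon V')=0$ takes the form $\epsilon=\phi(\lambda)$, with $\phi$ holomorphic and nonconstant. Its roots are simple for small $\epsilon\ne0$.
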